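\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\new}[1]{{\em #1}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Kop}{\mathcal{K}^{\mathrm{op}}}
\newcommand{\zmaxb}{\overline{\mathbb{Z}}_{\max}}
\newcommand{\zero}{\varepsilon}
\newcommand{\lres}{\backslash}
\newcommand{\set}[2]{\{#1\mid\,#2\}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\title[Baer Criteria for Separation Theorems]{Baer Criteria for Separation Theorems in Idempotent Semimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Hahn-Banach theorem holds in all complete left and right
semimodules over a complete idempotent semiring as soon as it holds in
those with one generator. The semiring need not be reflexive, commutative
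or finite. On one side only, two generators decide the finitely generated
case, and this cannot be improved. For free semimodules, separation of
convex sets in the plane implies separation in every finite dimension, and
so does separation of subsemimodules in dimension three. In contrast, every
infinite cardinal is the first dimension in which separation fails over
some commutative semiring.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with complete semimodules over a complete
idempotent semiring $\sK$, and with their continuous linear forms.
The standard examples of such semirings are the Boolean semiring and the
completed max-plus semiring.

We say that a semimodule $X$ has \new{linear separation} if, for every
complete subsemimodule $V$ and every $x\notin V$, there are forms $f,g$ on
$X$ with
\begin{equation}\label{e-hb}
f(v)=g(v)\quad\forall v\in V,\qquad f(x)\neq g(x)\enspace.
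\end{equation}
If the forms also separate the points of $X$, we say that $X$ has the
\new{Hahn-Banach property}. Following work of Zimmermann~\cite{Z} and of
Litvinov, Maslov and Shpiz~\cite{LMS}, Cohen, Gaubert and
Quadrat~\cite{CGQ} proved that every complete semimodule has this property
when $\sK$ is \new{reflexive}, that is, when residuation into some fixed
scalar is a duality of $\sK$.

Later work treats closed convex sets~\cite{CGQS} and the separation of
several semimodules~\cite{GS}. The closest to ours is that of Wilding,
Johnson and Kambites~\cite{WJK}. They call a semiring \new{exact}
when~\eqref{e-hb} holds for the row and column spaces of matrices of all
finite sizes, and they relate this to the extension of forms.
Shitov~\cite{S} determined the exact semifields, and Jipsen and
Vannucci~\cite{JV} studied injectivity over involutive semirings. Some
condition on $\sK$ is needed, since separation fails in the max-min plane
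(see Nitica and Sergeev~\cite{NS}).

We ask on how small a class of semimodules separation has to be checked.
The model is Baer's test for injectivity of a module, which involves only
the ideals of the ring. Our main result (Theorem~\ref{th-baer}) replaces
reflexivity by a necessary and sufficient condition of this kind:
\begin{quote}
{\em all complete left and right $\sK$-semimodules have the Hahn-Banach
property if, and only if, the cyclic ones do.}
\end{quote}
The analytic form of the Hahn-Banach theorem then holds too. The condition
involves only the one-sided ideals and congruences of $\sK$, and it is
strictly weaker than reflexivity (Example~\ref{ex-eight}). The analogous
statement for rings is false, since a ring whose one-sided ideals are all
annihilators need not be self-injective~\cite{HN}. Baer's test itself does
not carry over to general semirings, see Il'in~\cite{I}.

We then examine the other natural tests. If only right semimodules are
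considered, those with two generators decide the finitely generated case
(Theorem~\ref{th-two}). One generator is not enough, and the conclusion
does not extend to all semimodules (Examples~\ref{ex-one}
and~\ref{ex-tower}).

For free semimodules, a single small dimension decides all finite ones
(Theorem~\ref{th-free}). For convex sets this dimension is $2$, which is
optimal. For subsemimodules $3$ always suffices, and $2$ suffices when, for
instance, $\sK$ is finite or totally ordered (Theorem~\ref{th-plane}).
Finally, no free semimodule can replace the cyclic ones in the main
theorem: for each infinite cardinal $\kappa$ there is a commutative $\sK$
such that separation holds in $\sK^I$ exactly when $|I|<\kappa$
(Theorem~\ref{th-kappa}). We leave one question open, namely whether
dimension $2$ suffices for subsemimodules over every $\sK$.

We rely throughout on the opposite semimodules, Galois connections and
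universal separation theorem of~\cite{CGQ}. The questions are guided by
the theory of quasi-Frobenius rings~\cite{NY}, and
Example~\ref{ex-one} is a max-plus version of a ring of Bj\"ork~\cite{B}.

\section{Preliminaries}
\subsection{Complete Semimodules and Residuation}
The semiring $\sK$ is a complete lattice whose supremum is the sum
$\oplus$, and its product distributes over arbitrary sums. Its zero, unit
and top elements are $\zero$, $e$ and $\top$. From now on, semimodules and
subsemimodules are complete, linear maps preserve arbitrary sums, and a
\new{form} is a linear map to $\sK$. Scalars act on the right unless we
say otherwise. A semimodule is \new{cyclic} if it equals $\xi\sK$ for some
$\xi$. The forms on $\sK^I$ are the maps $v\mapsto av=\bigoplus_ia_iv_i$.

For $x,y$ in a semimodule, $x\lres y$ is the greatest scalar $\lambda$ with
$x\lambda\leq y$. For scalars, $c/s$ is the greatest $\lambda$ with
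$\lambda s\leq c$. For $\varphi,s\in\sK$ we set
\[
s^\varphi=(\varphi/s)\lres\varphi\enspace.
\]
The map $s\mapsto s^\varphi$ is the closure operator of the Galois
connection given by the relation $as\leq\varphi$. Its fixed points, called
\new{$\varphi$-closed}, are the elements $\lambda\lres\varphi$. We have
\begin{equation}\label{e-cl}
as\leq\varphi\iff as^\varphi\leq\varphi\;,\qquad\qquad
as^\varphi\leq(as)^\varphi\enspace,
\end{equation}
where the second formula is obtained by applying the first to
$(\varphi/(as))a$. The semiring is \new{reflexive} if, for some $\varphi$,
$(\varphi/s)\lres\varphi=s=\varphi/(s\lres\varphi)$ for all $s$. Over a
reflexive semiring, every semimodule has the Hahn-Banach
property~\cite[\S\S4.3--4.4]{CGQ}. We shall use this only in examples.

\subsection{The Opposite Semimodule of the Scalars}
We write $\Kop$ for the set $\sK$ with sum $\wedge$ and right action
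$(c,\lambda)\mapsto\lambda\lres c$. Thus the $\varphi$-closed elements form
the cyclic subsemimodule of $\Kop$ generated by $\varphi$.

For any $x\in X$, the map $v\mapsto v\lres x$ is linear from $X$ to $\Kop$.
These maps separate points, because $y\lres x=x\lres x$ implies $y\leq x$.
Let $P_V(x)$ be the greatest element of a subsemimodule $V$ lying below
$x$. The universal separation theorem~\cite[\S3.2]{CGQ} states that, for
$x\notin V$,
\begin{equation}\label{e-univ}
v\lres P_V(x)=v\lres x\quad\forall v\in V,\qquad
x\lres P_V(x)\neq x\lres x\enspace.
\end{equation}
If $f$ is a form on $V$ and $u$ is the greatest element of $V$ with
$f(u)\leq\varphi$, then
\begin{equation}\label{e-ext}
f(v)\lres\varphi=v\lres u\qquad\forall v\in V\enspace,
\end{equation}
since $f(v)\lambda\leq\varphi$ is equivalent to $v\lambda\leq u$. The right
hand side is defined on all of $X$.

\begin{lem}\label{l-op}
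If forms separate the points of $\Kop$, then every semimodule has the
Hahn-Banach property. If the points of each finitely generated
subsemimodule of $\Kop$ are separated by its forms, then every finitely
generated semimodule has the Hahn-Banach property.
\end{lem}
\begin{proof}
Two points of $X$ are separated by one linear map to $\Kop$, and a point is
separated from a subsemimodule by two such maps, by~\eqref{e-univ}. Compose
them with a form which distinguishes the two relevant values. This form
need only be defined on the subsemimodule generated by their images, which
is finitely generated if $X$ is.
\end{proof}

\section{Reduction to Cyclic Semimodules}
\subsection{The Two-Sided Criterion}
\begin{thm}[Baer Criterion for the Hahn-Banach Theorem]\label{th-baer}
For any complete idempotent semiring $\sK$, the following are equivalent:
\begin{enumerate}
\item all right and left semimodules have the Hahn-Banach property;
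\item all cyclic right and left semimodules have the Hahn-Banach property;
\item $\sK$ has linear separation as a right and as a left semimodule, and
forms separate the points of every cyclic right or left semimodule.
\end{enumerate}
\end{thm}
\begin{proof}
Only (3)$\Rightarrow$(1) needs a proof, and by symmetry it suffices to
treat right semimodules. Let $Q$ be the set of $q\leq e$ for which there is
a $\varphi\in\sK$ with
\begin{equation}\label{e-Q}
s^\varphi q=sq\qquad\forall s\in\sK\enspace.
\end{equation}
We claim that $p=\bigoplus Q$ equals $e$. Suppose that $p<e$, and consider
\[
V=\set{t\in\sK}{\forall\lambda,\ t\lambda\leq e\Rightarrow t\lambda\leq p}
\enspace.
\]
This is a right subsemimodule of $\sK$ which does not contain $e$. Hence
there are $a\neq b$ with $at=bt$ for all $t\in V$. We may assume that
$b\not\leq a$.

Write $s\sim t$ when $a/s=a/t$. Since
$a/\bigoplus_js_j=\bigwedge_ja/s_j$ and $a/(\lambda s)=(a/s)/\lambda$, the
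quotient of $\sK$ by $\sim$ is a cyclic {\em left} semimodule. We have
$s^a\sim s$ by~\eqref{e-cl}. We also have $a\not\sim b$, because
$e\leq a/a$ and $e\not\leq a/b$. Take a form on the quotient which
separates the classes of $a$ and $b$. Its lift to $\sK$ is a map
$s\mapsto su$, so
\[
au\neq bu\;,\qquad s^au=su\quad\forall s\in\sK\enspace.
\]
The first relation shows that $u\notin V$, so some $q=u\lambda$ satisfies
$q\leq e$ and $q\not\leq p$. The second shows that $q\in Q$. This
contradiction proves the claim.

For $q\in Q$, the map $c\mapsto c/q$ is a linear endomorphism of $\Kop$,
since it preserves infima and $(\lambda\lres c)/q=\lambda\lres(c/q)$. By
the claim, $c=\bigwedge_{q\in Q}c/q$, so these maps separate the points of
$\Kop$. With $\varphi$ as in~\eqref{e-Q}, we have
$(c/q)^\varphi q=(c/q)q\leq c$, so that $c/q$ is $\varphi$-closed. Each of
these maps thus takes its values in a cyclic right semimodule, whose
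points are separated by forms. Hence forms separate the points of $\Kop$,
and Lemma~\ref{l-op} applies.
\end{proof}

Over a commutative semiring, no hypothesis on points is needed.
\begin{cor}\label{c-comm}
If $\sK$ is commutative and every cyclic semimodule has linear separation,
then every semimodule has the Hahn-Banach property.
\end{cor}
\begin{proof}
Let $x,y$ be points of a cyclic semimodule which no form distinguishes. By
linear separation, any two such points generate the same subsemimodule, so
$y=x\lambda$ for some $\lambda$. Every form satisfies $f(x)\lambda=f(x)$,
so no form distinguishes $x$ from $z=\bigoplus_{n\geq0}x\lambda^n$.
Therefore $x=z\mu$ for some $\mu$, and $y=z\lambda\mu\leq z\mu=x$. By
symmetry $x=y$, and Theorem~\ref{th-baer} applies.
\end{proof}

\begin{cor}[Analytic Form]
Under the conditions of Theorem~\ref{th-baer}, every form $f$ on a
subsemimodule $V$ of a semimodule $X$ extends to $X$.
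\end{cor}
\begin{proof}
The set $\sK$ is a left semimodule for the sum $\wedge$ and the action
$(\lambda,c)\mapsto c/\lambda$. Each form $g$ on it turns infima into sums,
so there is a map $h_g$ with $g(c)\leq t\iff h_g(t)\leq c$. This
equivalence shows that $h_g$ turns infima into sums, and that
\[
h_g(\lambda\lres t)\leq c\iff g(c/\lambda)\leq t\iff h_g(t)\lambda\leq c
\enspace.
\]
So $h_g$ is a form on $\Kop$. Put $\varphi_g=g(e)$ and
$c=\bigoplus_gh_g(\varphi_g)$. Then $c\leq e$, whence $g(c)\geq g(e)$, and
also $g(c)\leq\varphi_g$, for every $g$. As the forms $g$ separate points,
$c=e$. It follows that $\lambda=\bigoplus_gh_g(\lambda\lres\varphi_g)$ for
all $\lambda$. By~\eqref{e-ext}, there are $u_g\in V$ with
$f(v)\lres\varphi_g=v\lres u_g$ on $V$. The form
$x\mapsto\bigoplus_gh_g(x\lres u_g)$ extends $f$.
\end{proof}

\subsection{The One-Sided Criterion}
\begin{thm}[Two Generators Suffice]\label{th-two}
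If forms separate the points of every right semimodule with two generators,
then every finitely generated right semimodule has the Hahn-Banach
property.
\end{thm}
\begin{proof}
By Lemma~\ref{l-op}, it is enough to separate two points $x\neq y$ of a
finitely generated semimodule. They are separated by a form on the
subsemimodule that they generate. We adjoin the other generators one at a
time.

Suppose that a form $f$ on $V$ separates $x$ and $y$, and let $W$ be
generated by $V$ and $z$. Choose $\varphi\in\{f(x),f(y)\}$ with
$f(x)\lres\varphi\neq f(y)\lres\varphi$, and take $u$ as in~\eqref{e-ext}.
The linear map $w\mapsto w\lres u$ separates $x$ and $y$, and it sends $W$
into the subsemimodule of $\Kop$ generated by $\varphi$ and $z\lres u$.
Composing it with a suitable form on the latter gives a form on $W$ which
separates $x$ and $y$.
\end{proof}

\section{Separation in Free Semimodules}
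\subsection{Reflecting a Set of Scalars}
A pair $(\varphi,q)$ with $q\leq e$ \new{reflects} a set $S\subset\sK$ if
$s^\varphi q\leq s$ for all $s\in S$. Let $\rho(S)$ be the sum of the
elements $q$ occurring in such pairs. For a cardinal $\kappa$, we call
$\sK$ \new{$\kappa$-reflexive} if $\rho(S)=e$ whenever $|S|\leq\kappa$.
A reflexive semiring is $\kappa$-reflexive for every $\kappa$.

\begin{lem}\label{l-trans}
If $(\varphi,q)$ reflects $S$ and $(\psi,r)$ reflects $\{\varphi\}\cup T$,
then $(\psi,rq)$ reflects $S\cup T$. Hence a $2$-reflexive semiring is
$n$-reflexive for every finite $n$.
\end{lem}
\begin{proof}
For $s\in S$, \eqref{e-cl} gives
$(\varphi/s)s^\psi r\leq\varphi^\psi r\leq\varphi$. So
$s^\psi r\leq s^\varphi$, and $s^\psi rq\leq s$. For $s\in T$, use
$rq\leq r$. If $\sK$ is $2$-reflexive, summing over $r$ and then over $q$
gives $\rho(S\cup\{t\})\geq\rho(S)$, and we conclude by induction.
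\end{proof}

A subset $C$ of a semimodule is \new{convex} if it contains
$\bigoplus_jv_j\lambda_j$ for all families with $v_j\in C$ and
$\bigoplus_j\lambda_j=e$. An \new{affine form} is the sum of a form and a
constant. \new{Affine separation} is property~\eqref{e-hb} for convex sets
and affine forms. For $x\in\sK^I$ we define $x^\varphi$ entrywise.

\begin{lem}\label{l-test}
Two affine forms on $\sK^I$ which agree at $x^\varphi$ for all
$\varphi\in\sK$ agree at $x$.
\end{lem}
\begin{proof}
Call them $f,g$ and take $\varphi=f(x)$. By~\eqref{e-cl},
$f(x^\varphi)\leq\varphi$. So $g(x)\leq g(x^\varphi)=f(x^\varphi)\leq f(x)$,
and the reverse inequality is symmetric.
\end{proof}

\subsection{Reduction of the Dimension}
\begin{thm}[Dimension Reduction]\label{th-free}
Let $\sK$ be any complete idempotent semiring.
\begin{enumerate}
\item For $|I|\geq2$, $\sK^I$ has affine separation if, and only if,
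$\sK^2$ has affine separation and $\sK$ is $|I|$-reflexive.
\item For $|I|\geq3$, $\sK^I$ has linear separation if, and only if,
$\sK^2$ has linear separation and $\sK$ is $|I|$-reflexive.
\end{enumerate}
In particular, affine separation in $\sK^2$ implies affine separation in
every $\sK^n$, and linear separation in $\sK^3$ implies both kinds of
separation in every $\sK^n$.
\end{thm}
\begin{proof}
{\em Necessity.} Both properties pass to subsemimodules, hence from $\sK^I$
to $\sK^2$. Suppose that $\sK^I$ has affine separation. By
Lemma~\ref{l-test}, every $x$ lies in the convex hull of the $x^\varphi$.
So $x=\bigoplus_\varphi x^\varphi q_\varphi$ with
$\bigoplus_\varphi q_\varphi=e$. Each pair $(\varphi,q_\varphi)$ reflects
the entries of $x$, and so $\sK$ is $|I|$-reflexive.

Linear separation in $\sK^J\times\sK$ implies affine separation in $\sK^J$.
Indeed, as in~\cite[\S3.2]{CGQ}, $x$ lies in a convex set $C$ exactly when
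$(x,e)$ lies in the subsemimodule generated by $C\times\{e\}$. This gives
necessity in (2), directly if $I$ is infinite, and through
Lemma~\ref{l-trans} if $I$ is finite.

{\em Sufficiency.} Let $C\subset\sK^I$ be convex, and suppose that affine
forms do not separate $x$ from $C$. For $i\in I$ and $\varphi\in\sK$,
consider the linear map
\[
T:\sK^I\to\sK^2,\qquad
T(v)=\Big(v_i\,,\ \bigoplus_{j\in I}(\varphi/x_j)v_j\Big)\enspace.
\]
Affine forms do not separate $T(x)$ from the convex set $T(C)$. So there is
a point $v(i,\varphi)\in C$ with the same image as $x$. Its $i$-th entry is
$x_i$. Moreover $v(i,\varphi)\leq x^\varphi$, because the second entry of
$T(x)$ is at most $\varphi$. Put $u(i)=\bigoplus v(i,\varphi)q$, where the
sum runs over the pairs $(\varphi,q)$ which reflect the entries of $x$.
These $q$ have sum $e$. Hence $u(i)\in C$, $u(i)\leq x$ and $u(i)_i=x_i$,
so that $x=\bigoplus_iu(i)\in C$. The same argument, with a subsemimodule
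$C$ and linear forms, proves sufficiency in~(2).

The last assertion now follows from Lemma~\ref{l-trans}.
\end{proof}

\subsection{Linear Separation in the Plane}
Dimension $3$ can be lowered to $2$ under the following condition on the
interval $E=[\zero,e]$:
\begin{equation}\label{e-H}
\forall p_0<e,\ \exists p<e,\ \forall q,r\in E,\qquad
q\not\leq p\text{ and }r\not\leq p\implies qr\not\leq p_0\enspace.
\end{equation}
It holds when $e$ is compact in $E$, in particular when $\sK$ is finite.
Indeed, there is then a maximal $p<e$ above $p_0$, and
$e=(q\oplus p)(r\oplus p)\leq qr\oplus p$. It also holds when $E$ is a
chain. In that case, if $e$ is not compact, then
$e=(\bigoplus_{p<e}p)^2=\bigoplus_{p<e}p^2$, and we choose $p$ with
$p^2\not\leq p_0$.

\begin{thm}\label{th-plane}
Under~\eqref{e-H}, linear separation in $\sK^2$ implies linear and affine
separation in every $\sK^n$.
\end{thm}
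\begin{proof}
By Theorem~\ref{th-free} and Lemma~\ref{l-trans}, it suffices to prove that
$\sK$ is $2$-reflexive. Suppose that $p_0=\rho(\{c_1,c_2\})<e$.
Applying~\eqref{e-H} twice, choose $p<e$ such that a product of four
elements of $E$, none of them below $p$, is never below $p_0$.

{\em Step 1.} Call $(z,q)$ \new{adapted} to $c$ if it reflects $\{e,c\}$.
Since $e^z=z\lres z$, such a pair satisfies $(z\lres z)q\leq e$. We show
that the elements $q$ of the pairs adapted to $c$ have sum $e$. By
Lemma~\ref{l-test}, we can write $(e,c)=\bigoplus_z(e^z,c^z)\lambda_z$. The
elements $q_z=e^z\lambda_z$ have sum $e$. For any $s$ we have
$(z/s)s^ze^z\leq z(z\lres z)\leq z$, that is, $s^ze^z\leq s^z$. So
$(z,q_z)$ is adapted to $c$.

{\em Step 2.} Let $(z,q)$ be an adapted pair, and put
$W(z)=\set{w\geq z}{e\wedge(w\lres z)\leq p}$. Let $a\leq d$ satisfy
$dp\leq a$ and $dq\not\leq a$. We claim that there are scalars
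$\varphi,f,h$ with
\begin{equation}\label{e-step}
fa\leq\varphi,\quad hz\leq\varphi,\quad fd\not\leq\varphi,\qquad
fd\leq\varphi\oplus hw\quad\forall w\in W(z)\enspace.
\end{equation}
Let $V\subset\sK^2$ be generated by $(\zero,e)$, $(a,z)$ and the vectors
$(d,w)$ with $w\in W(z)$. If $(d,z)$ were in $V$, we would have
$d=a\lambda\oplus\bigoplus_wd\lambda_w$ with $z\lambda\leq z$ and
$z\lambda_w\leq w\lambda_w\leq z$. Then $\lambda q\leq e$ and
$\lambda_wq\leq e\wedge(w\lres z)\leq p$, which gives $dq\leq a$. Hence
$(d,z)\notin V$. Two separating forms agree at $(\zero,e)$, so their
coefficients are $(f,h)$ and $(g,h)$. After exchanging them if necessary,
$fd\not\leq gd\oplus hz$. Now~\eqref{e-step} holds with
$\varphi=gd\oplus hz$.

{\em Step 3.} Choose $(z_1,q_1)$ adapted to $c_1$ with $q_1\not\leq p$.
Step~2 with $(a,d)=(p,e)$ gives $\varphi_1,f_1,h_1$, with
$f_1p\leq\varphi_1$ and $f_1\not\leq\varphi_1$. By Step~1, there is a pair
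$(z_2,q_2)$ adapted to $c_2$ with $f_1q_2\not\leq\varphi_1$. In particular
$q_2\not\leq p$. Step~2 for this pair, with
$(a,d)=(\varphi_1,\varphi_1\oplus f_1)$, gives $\varphi,f,h$, with
$f\varphi_1\leq\varphi$ and $ff_1\not\leq\varphi$.

By~\eqref{e-cl}, $hz_2^\varphi\leq\varphi$, so $z_2^\varphi\notin W(z_2)$.
Similarly, $fh_1z_1\leq f\varphi_1\leq\varphi$ gives
$fh_1z_1^\varphi\leq\varphi$. If $z_1^\varphi$ were in $W(z_1)$, we would
get $ff_1\leq f\varphi_1\oplus fh_1z_1^\varphi\leq\varphi$. Therefore
$r_i=e\wedge(z_i^\varphi\lres z_i)\not\leq p$ for $i=1,2$. By
Lemma~\ref{l-trans}, $(\varphi,r_iq_i)$ reflects $\{c_i\}$. So
$(\varphi,r_1q_1r_2q_2)$ reflects $\{c_1,c_2\}$, and
$r_1q_1r_2q_2\leq p_0$. This contradicts the choice of $p$.
\end{proof}

\section{Examples and Sharpness}
\subsection{Small Dimensions}
\begin{exmp}\label{ex-small}
Let $\sK=\{\zero<m<e\}$, with the minimum as product. Its subsemimodules
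are the sets $\set{t}{t=\beta t}$. Its nonempty convex subsets are the
intervals $[\alpha,\beta]$, which are cut out by $t=t\oplus\alpha$ and
$t=\beta t$. So both kinds of separation hold in dimension $1$. However,
$\zero^\varphi=\varphi$ and $m^\zero=e$, so no pair $(\varphi,e)$ reflects
$\{\zero,m\}$, and $\sK$ is not $2$-reflexive. By Theorems~\ref{th-free}
and~\ref{th-plane}, both kinds fail in dimension $2$ (compare~\cite{NS}).

Over $(\mathbb N\cup\{\pm\infty\},\max,+)$, both fail in dimension $1$. Two
forms which agree on the proper subsemimodule generated by $1$ are equal.
The set $\{0,2\}$ is convex, and every affine form satisfies
$f(1)=\max(f(0),f(2)-1)$.
\end{exmp}

\subsection{Graded Examples}
Let $\Gamma$ be an abelian group. Let $(\sK_\gamma)_{\gamma\in\Gamma}$ be
complete lattices with bottom elements $o_\gamma$, equipped with
associative and commutative products
$\sK_\gamma\times\sK_\delta\to\sK_{\gamma\delta}$ which preserve all
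suprema in each variable and have a unit in $\sK_1$. Take their disjoint
union, in which elements of different degrees are incomparable. Adjoin a
new absorbing bottom $\zero$, and a new top $\top$ with $\top a=\top$ for
$a\neq\zero$. The result is a complete commutative idempotent semiring,
which we call the \new{graded sum} of the $\sK_\gamma$. Distributivity over
a family containing two different degrees holds because the degrees remain
different after multiplication.

\begin{exmp}[A Nonreflexive Semiring]\label{ex-eight}
Take $\Gamma=\{1,\gamma\}$. Let $\sK_1$ be the Boolean algebra with two
atoms $\pi,\pi'$, and let $\sK_\gamma=\{o_\gamma<u\}$, with $\pi u=u$,
$\pi'u=o_\gamma$ and $u^2=o_1$. The graded sum $\sK$ has eight elements.
It is not reflexive, since $\lambda\mapsto\lambda\lres\varphi$ is never
injective: it maps $\sK_1$ into $\sK_\gamma$ if $\varphi\in\sK_\gamma$, and
it identifies $o_\gamma$ and $u$ otherwise.

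On the other hand, $\pi\sK$ is reflexive for $\varphi=o_\gamma$, with
$o_1\leftrightarrow u$ and $\pi\leftrightarrow o_\gamma$. Likewise $\pi'\sK$
is reflexive for $\varphi=o_1$, with $o_1\leftrightarrow\pi'$ and
$o_\gamma$ fixed. In any semimodule $X$ we have $x=x\pi\oplus x\pi'$, so
separation in $X$ reduces to separation in $X\pi$ or $X\pi'$. Hence $\sK$
satisfies the conditions of Theorem~\ref{th-baer}.
\end{exmp}

\begin{thm}[Prescribed Threshold]\label{th-kappa}
For every infinite cardinal $\kappa$, there is a commutative complete
idempotent semiring $\sK$ such that linear and affine separation both hold
in $\sK^I$ when $|I|<\kappa$, and both fail when $|I|\geq\kappa$.
\end{thm}
\begin{proof}
{\em Construction.} Take an abelian group $\Gamma$ of cardinality $\kappa$
and put $Y=\Gamma\setminus\{1\}$. Call a set small if its cardinality is
less than $\kappa$. Consider the pairs $(O,i)$, with $O\subset Y$ and
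$i\in\{0,1,2\}$, such that $Y\setminus O$ is small when $i=2$. They form a
complete semiring for the componentwise order and the product
\[
(O,i)(O',i')=\big(O\cap O',\,\max(0,i+i'-2)\big)\enspace.
\]
Let $\nu$ be the closure operator which changes $(O,0)$ into $(O,1)$ when
$O$ is not small, and fixes the other pairs. It satisfies
$\nu(s)t\leq\nu(st)$, because a union of two small sets is small. So its
fixed points form a quotient semiring $\sK_1$, with $o_1=(\varnothing,0)$
and $e=(Y,2)$. The involution $\neg(O,i)=(Y\setminus O,2-i)$ of $\sK_1$
satisfies
\begin{equation}\label{e-neg}
st=o_1\iff t\leq\neg s\enspace.
\end{equation}
For $\gamma\in Y$, let $\sK_\gamma=\{o_\gamma<u_\gamma\}$. Put
$(O,i)u_\gamma=u_\gamma$ if $\gamma\in O$. Let every other product with a
factor outside $\sK_1$ be the bottom element of the appropriate degree. We
take for $\sK$ the graded sum.

For $\beta\in Y$, the element $\pi_\beta=(\{\beta\},0)$ is idempotent. The
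semiring $\pi_\beta\sK$ consists of $\zero,\top,\pi_\beta,u_\beta$ and all
the $o_\gamma$. It is reflexive for $\varphi=o_\beta$, since residuation
into $o_\beta$ is the involution
\[
\zero\leftrightarrow\top,\quad o_1\leftrightarrow u_\beta,\quad
\pi_\beta\leftrightarrow o_\beta,\quad
o_\gamma\leftrightarrow o_{\beta\gamma^{-1}}\ \ (\gamma\neq1,\beta)\enspace.
\]
Write $s\approx t$ if $s\pi_\beta=t\pi_\beta$ for all $\beta$. This means
that either $s=t$, or $s,t$ lie in $\sK_1$ and have the same first
component.

{\em Separation for $|I|<\kappa$.} Let $V\subset\sK^I$ be a subsemimodule,
and suppose that forms do not separate $x$ from $V$. Put $y=P_V(x)$. Forms
with coefficients in $\pi_\beta\sK$ do not separate $x\pi_\beta$ from
$V\pi_\beta$. By reflexivity, $x\pi_\beta\in V\pi_\beta\subset V$, so
$x\pi_\beta\leq y\leq x$. Thus $x_j\approx y_j$ for all $j$.

Suppose that $x\neq y$. If $x_j\in\sK_1$, put $a_j=\neg x_j$ and
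$b_j=\neg y_j$. Otherwise, let $a_j=b_j$ be $\top$, $\zero$ or
$o_{\gamma^{-1}}$, according as $x_j$ is $\zero$, is $\top$, or has degree
$\gamma$. By~\eqref{e-neg}, $ax=by=o_1\neq bx$. We obtain a contradiction
by showing that $av=bv$ for $v\in V$.

We have $av\leq bv$ and $av\approx bv$. So we may assume that
$av,bv\in\sK_1$, and only their second components need to be compared.
Since $av\in\sK_1$, whenever $x_j\neq\top$ the entry $v_j$ either is
$\zero$ or lies in the same $\sK_\gamma$ as $x_j$. Let $O$ be obtained from
$Y$ by removing the degrees of the entries of $x$. As $|I|<\kappa$, the
pair $q=(O,2)$ belongs to $\sK_1$. Put $\lambda=q\,\neg(av)$. Then
$v\lambda\leq x$: for entries of degree $1$ this follows
from~\eqref{e-neg}, and for entries of degree $\gamma\neq1$ from
$v_jq\leq o_\gamma$. Hence $v\lambda\leq y$, and $(bv)\lambda\leq by=o_1$.
By~\eqref{e-neg}, $(bv)q\leq av$. Multiplication by $q$ preserves second
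components, so $bv=av$.

This proves linear separation for $|I|<\kappa$. Affine separation follows
by adding one coordinate.

{\em Failure for $|I|\geq\kappa$.} Let $S=\set{o_\gamma}{\gamma\in Y}$, and
suppose that $(\varphi,q)$ reflects $S$, with $q=(O,2)$. Choose
$\gamma\in O$ with $\varphi\notin\sK_\gamma$. If $ao_\gamma\leq\varphi$,
then either $\varphi=\top$, or $a\notin\sK_1$, in which case
$au_\gamma=ao_\gamma$. In both cases $au_\gamma\leq\varphi$. Thus
$u_\gamma\leq o_\gamma^\varphi$, which gives the contradiction
$u_\gamma=u_\gamma q\leq o_\gamma$. Therefore $\rho(S)\leq(Y,1)<e$, and
Theorem~\ref{th-free} applies.
\end{proof}

Combining Theorems~\ref{th-free}, \ref{th-plane} and~\ref{th-kappa} with
Example~\ref{ex-small}, we obtain:
\begin{cor}
The cardinals which occur as the least $|I|$ for which affine separation
fails in $\sK^I$ are exactly $1$, $2$ and the infinite cardinals. All of
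them occur for linear separation too. The only other possible value in that
case is $3$, and it cannot occur under~\eqref{e-H}.\qed
\end{cor}

\subsection{One-Sided Examples}
The last two examples show that neither the hypothesis nor the conclusion
of Theorem~\ref{th-two} can be improved, and that Theorem~\ref{th-baer}
needs both sides. Let $\zmaxb=(\mathbb Z\cup\{\pm\infty\},\max,+)$. We use
semiring notation in $\zmaxb$, and write $c^-$ for the usual opposite of
$c$. Then $(\lambda\lres c)^-=c^-\lambda$, and $c\mapsto c^-$ turns infima
into sums.

\begin{exmp}[One Generator Is Not Enough]\label{ex-one}
Let $\sK=\zmaxb\times\zmaxb$, with componentwise sum and the product
$(r,y)(r',y')=(rr',\,r^2y'\oplus yr')$. For $\lambda=(r,y)$ and $z=(c,d)$,
we have $\lambda\lres z=((r\lres c)\wedge(y\lres d),\,r^2\lres d)$. The
opposites of these two entries are
\[
F_z(\lambda)=c^-r\oplus d^-y\;,\qquad G_z(\lambda)=d^-r^2\enspace.
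\]
Let $f_z$ be left multiplication by $(e,dc^-)$ if $d$ is finite, and by
$(d^-,c^-)$ otherwise. Thus $f_z(\lambda)$ is $(r,dF_z(\lambda))$ or
$(G_z(\lambda),F_z(\lambda))$, respectively. In both cases,
$f_z(\lambda)=f_z(\mu)$ exactly when $\lambda\lres z=\mu\lres z$.

Let $X=\xi\sK$ be cyclic. For $x\in X$ and $z=\xi\lres x$, we have
$x=\xi z$ and $(\xi\lambda)\lres x=\lambda\lres z$. So $f_z$ induces a form
on $X$, and these forms separate points. Now let $x\notin V$, and put
$z'=\xi\lres P_V(x)=(c',d')\leq z$. By~\eqref{e-univ}, $(F_z,G_z)$ and
$(F_{z'},G_{z'})$ differ at $z$, and agree at every $\lambda=(r,y)$ with
$\xi\lambda\in V$. There are three cases.
\begin{itemize}
\item[-] If $d'=d$, then $f_z$ and $f_{z'}$ separate $x$ from $V$.
\item[-] If $d'<d=\top$, the agreement forces $r=\zero$ and then $y=\zero$.
So $V=\{\zero\}$, and separation of points suffices.
\item[-] If $d'<d$ and $d$ is finite, the agreement forces $r$, and then
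$F_z(\lambda)$, to be infinite. So $f_z$ and $(\top,\zero)f_z$ agree on
$V$. They differ at $x$, because $f_z(z)=(c,d)$.
\end{itemize}
Thus every cyclic right semimodule has the Hahn-Banach property.

For fixed $\varphi$, the finite second entries of $\varphi$-closed elements
all have the same parity. So no pair with $q$ equal to the unit reflects
two elements with second entries $0$ and $1$. The unit is not the sum of
the elements strictly below it, so $\sK$ is not $2$-reflexive. Hence linear
separation fails in $\sK^3$.
\end{exmp}

\begin{exmp}[Finite Generation Cannot Be Dropped]\label{ex-tower}
Let $\sL\subset\zmaxb$ be the complete subsemiring consisting of
$\pm\infty$ and the nonpositive integers. Put $A_0=M_0=\zmaxb$, and put
$A_i=\sL$, $M_i=\sL^{\mathrm{op}}$ for $i\geq1$. Each $M_i$ is an
$(A_{i+1},A_i)$-bisemimodule. Let $\sK=\prod_{i\geq0}(A_i\times M_i)$, with
the product
\[
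(a,m)(a',m')=(a_ia_i',\ a_{i+1}m_i'\oplus m_ia_i')_{i\geq0}\enspace.
\]
The residual $(\tilde c,\tilde d)=(a,m)\lres(c,d)$ is given by
\begin{gather*}
\tilde c_0^{\,-}=c_0^-a_0\oplus d_0^-m_0\;,\qquad
\tilde d_0^{\,-}=d_0^-a_1\;,\\
\tilde c_i=(a_i\lres c_i)\wedge(d_i\lres m_i)\;,\qquad
\tilde d_i=d_ia_{i+1}\qquad(i\geq1)\enspace,
\end{gather*}
where the second line is computed in $\sL$. For finite $t\in\zmaxb$, the
set $D_t=\set{(c,d)}{td_0^-\in\sL}$ is a subsemimodule of $\Kop$. Map
$(c,d)\in D_t$ to $(\alpha,\mu)\in\sK$, where
\[
\alpha_0=\zero,\quad\alpha_1=td_0^-,\quad\mu_0=tc_0^-,\qquad
\alpha_{i+1}=d_i,\quad\mu_i=c_i\quad(i\geq1)\enspace.
\]
This map is injective and turns infima into sums. By the formulas for the
residual, it commutes with the action, so it is a form on $D_t$. Every
finite subset of $\Kop$ lies in some $D_t$. By Lemma~\ref{l-op}, all
finitely generated right semimodules have the Hahn-Banach property.

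For $n\in\mathbb N$, choose $s_n\in\sK$ whose $M_0$-entry is the integer
$-n$. For $\varphi=(c,d)$, the $M_0$-entry of $s_n^\varphi$ differs from
$\zero$ and has the form $a_1\lres d_0$ with $a_1\in\sL$. These entries are
therefore bounded below by an integer independent of $n$. If $(\varphi,q)$
reflects all the $s_n$, it follows that the $A_0$-entry of $q$ is $\zero$.
So $\sK$ is not $\aleph_0$-reflexive, and linear separation fails in
$\sK^{\mathbb N}$.
\end{exmp}

\end{document}
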